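# A short bijective proof of Hariya's time-reversal theorem for three-dimensional Bessel bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hariya showed that an explicit transform of a three-dimensional Bessel bridge, built from its past and future minima, has the law of the time-reversed bridge. We give a short proof of the full joint identity, for all endpoints $a,b\ge0$. The transformation adds a constant to the difference between the past and future minima and preserves the overall minimum. It is therefore an involution. It also maps simple random walk paths to such paths, so the theorem follows from Donsker's invariance principle. Pitman's $2M-X$ theorem is not used. The same argument proves Hariya's conditional identities for Brownian and Bessel bridges.

## 1. The theorem and previous work

Fix $t>0$ and give $C=C([0,t];\mathbb R)$ the uniform norm. For $\phi\in C$ put
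$$
\mathring\phi_s=\phi_{t-s},\qquad
(D\phi)_s=\min_{[0,s]}\phi-\min_{[s,t]}\phi,\qquad
(Q\phi)_s=\phi_s+\phi_0-2\min_{[0,s]}\phi ,
$$
and define
$$
T_c\phi=\phi+|D\phi+c|-|D\phi|\quad(c\in\mathbb R),\qquad
N\phi=T_{\phi_t-\phi_0}\,\phi .
$$
The map $(c,\phi)\mapsto T_c\phi$ is continuous, and hence so is $N$. Both $T_c$ and $N$ commute with adding a constant to the path.

**Theorem 1** (Hariya [5, Theorem 1.1]). *Let $a,b\ge0$, and let $\rho$ be a three-dimensional Bessel bridge from $a$ to $b$ over $[0,t]$. Then*
$$
(N\mathring\rho,\;Q\mathring\rho,\;\mathring\rho)\overset{d}{=}(\rho,\;Q\rho,\;N\rho).
$$

In the notation of [5], $N\phi=\overline{\mathcal M}_{\phi_0-\phi_t}(\phi-\phi_0)+\phi_t$ and $Q\phi=\overline{\mathcal P}(\phi)+\phi_0$, so this is the full statement.

**Previous proofs.** The proof in [5] combines Pitman's $2M-X$ theorem [11] with an inversion formula for Pitman's transformation to disintegrate Wiener measure. This yields a conditional identity for Brownian bridges, which is then transferred to Bessel bridges. The pathwise identities it needs are obtained from exponential functionals, by Laplace's method and Dini's second theorem.

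One can also start from Hariya's earlier invariance theorem for Brownian motion [4]; see the remark in Section 3. That theorem is proved either from an identity in law for exponential functionals or from Pitman's theorem, and its pathwise part again uses Laplace's method. The later papers [6, 7] give related descriptions of Brownian and Bessel bridges. They too rest on Pitman's theorem and quote lemmas from [5]. I know of no other proof of Theorem 1.

**What is new.** The contribution is the proof. Two elementary lemmas on paths, together with Donsker's principle, replace Pitman's theorem, the inversion formula, the disintegration, the conditional identity and the exponential functionals. The key is a direct proof of
$$
D(T_c\phi)=D\phi+c .
$$
A special case of this identity appears in the proof of [4, Proposition 3.3], where it is deduced from the Laplace-method argument. Here it comes first, and the other pathwise identities follow at once. No result of [4–7] is used.

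**Borrowed ideas.** On walks, $T_c$ is the bracket-matching operation of Greene and Kleitman [3], and $N$ is the Lascoux–Schützenberger involution on two-letter words [8]. For versions on more general paths see [10, 2]. We need no results from these theories. Passing from walks to Brownian paths is a classical strategy, used in [11, 13]. The final passage from Brownian to Bessel bridges, by conditioning and a weak limit, follows [5].

## 2. Two lemmas on paths

Let $\phi\in C$, and write $m=m(\phi)=\min_{[0,t]}\phi$ and $D=D\phi$. At each time the smaller of the past and future minima is $m$. Hence, with $x^\pm=\max(\pm x,0)$,
$$
\min_{[0,s]}\phi=m+D_s^+,\qquad \min_{[s,t]}\phi=m+D_s^- .
$$
The function $D$ is continuous and nonincreasing, and
$$
D_0=\phi_0-m,\qquad D_t=m-\phi_t. \tag{1}
$$
Let $e=\phi-m-|D|\ge0$ be the height of $\phi$ above the larger of the two minima. Then
$$
\phi=m+e+|D|,\qquad T_c\phi=m+e+|D+c|,\qquad Q\phi=e+D_0-D. \tag{2}
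$$

**Lemma 2.** *Suppose that $m\le\min(\phi_0+c,\ \phi_t-c)$, and let $\psi=T_c\phi$. Then*
$$
m(\psi)=m,\qquad D\psi=D+c. \tag{3}
$$
*Consequently $\psi$ runs from $\phi_0+c$ to $\phi_t-c$, and $T_{-c}\psi=\phi$ and $Q\psi=Q\phi$.*

*Proof.* Fix $s$ and let $h=m+|D_s|$. We have $\phi_s\ge h$, and $\phi$ takes a value $\le h$ on each of $[0,s]$ and $[s,t]$. So there is an interval $[s',s'']\ni s$, possibly a single point, on which $\phi\ge h$ with equality at both ends. The past and future minima are constant on this interval. Hence
$$
D_{s'}=D_s=D_{s''},\qquad e_{s'}=e_{s''}=0 .
$$

Put $g=m+|D+c|$, so that $\psi=g+e\ge g$. We have just shown that $\psi$ takes each value $g_s$ at some time $s'\le s$ and at some time $s''\ge s$. Therefore $\psi$ and $g$ have the same past minima and the same future minima.

By (1) and the hypothesis, $D+c$ decreases continuously from a value $\ge0$ to a value $\le0$. So the past and future minima of $g$ are $m+(D+c)^+$ and $m+(D+c)^-$. This proves (3).

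The endpoints of $\psi$ now follow from (1). By (3), passing from $\phi$ to $\psi$ replaces $(m,e,D)$ by $(m,e,D+c)$, so the last two claims follow from (2). ∎

The hypothesis always holds for $c=\phi_t-\phi_0$. Thus $N$ exchanges the two endpoint values of every path, and
$$
N\circ N=\mathrm{Id},\qquad Q\circ N=Q,\qquad m\circ N=m. \tag{4}
$$

Let $n\ge1$ and $\varepsilon=\varepsilon_n=\sqrt{t/n}$. A *walk* is a path in $C$ that starts in $\varepsilon\mathbb Z$ and is linear with increment $\pm\varepsilon$ on each interval $[jt/n,(j+1)t/n]$.

**Lemma 3.** *If $\phi$ is a walk and $c\in\varepsilon\mathbb Z$, then $T_c\phi$ is a walk.*

*Proof.* At the times $jt/n$ the past and future minima lie in $\varepsilon\mathbb Z$, and hence so do $D+c$ and $T_c\phi$. During a down-step of $\phi$ the future minimum is constant, and there are two cases.

- The past minimum is also constant. Then $D$ is constant, and $T_c\phi$ makes the same step as $\phi$.
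- The past minimum equals $\phi$ throughout the step. Then $e=0$, and $D+c$ moves linearly between two consecutive points of $\varepsilon\mathbb Z$. So does $T_c\phi=m+|D+c|$.

Up-steps are the same, with past and future exchanged. ∎

Here is an example, in units of $\varepsilon$, with $m=0$ and $c=\phi_t-\phi_0=-2$:
$$
\begin{array}{r|rrrrrrrrr}
\phi&3&4&3&2&3&2&1&0&1\\
D&3&3&3&2&2&2&1&0&-1\\
e&0&1&0&0&1&0&0&0&0\\
N\phi=e+|D-2|&1&2&1&0&1&0&1&2&3
\end{array}
$$

## 3. Proof of Theorem 1

We use three standard facts about bridges.

**(A) Donsker's principle for bridges** ([9]; or [1, Theorem 24.1], applied to the centred and normalised steps). Let $n\to\infty$ through even integers, and let $a_n,b_n\in2\varepsilon_n\mathbb Z$ converge to $a,b$. Then a uniformly chosen walk from $a_n$ to $b_n$ converges in law in $C$ to the Brownian bridge from $a$ to $b$.

**(B)** For $a,b>0$, the three-dimensional Bessel bridge from $a$ to $b$ is the Brownian bridge from $a$ to $b$ conditioned on $m>0$. Indeed, the Bessel process is an $h$-transform of Brownian motion killed at $0$ [12, §VI.3], and an $h$-transform does not change bridges.

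**(C)** The law of the Bessel bridge is weakly continuous in $(a,b)\in[0,\infty)^2$ [12, §XI.3]. To see this, write the Bessel process as the modulus of a Brownian motion in $\mathbb R^3$ started at $av$, where $|v|=1$. Conditioning on the final modulus represents the bridge as
$$
\bigl|\gamma_s+(1-s/t)\,av+(s/t)\,b\,\Theta\bigr|,\qquad 0\le s\le t .
$$
Here $\gamma$ is a Brownian bridge from $0$ to $0$ in $\mathbb R^3$, and $\Theta$ is an independent point of the unit sphere with density proportional to $\exp(ab\,v\cdot\theta/t)$. Continuity follows by dominated convergence.

*Proof of Theorem 1.* Take $a_n,b_n$ as in (A), and let $S$ be a uniformly chosen walk from $a_n$ to $b_n$. By (4) and Lemma 3, $N$ maps the walks from $a_n$ to $b_n$ bijectively onto the walks from $b_n$ to $a_n$. So does time reversal. Hence $NS\overset d=\mathring S$. Both maps are continuous, so (A) gives
$$
N\beta\overset d=\mathring\beta \tag{5}
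$$
for the Brownian bridge $\beta$ from $a$ to $b$.

Let $a,b>0$. Since $m(N\beta)=m(\beta)=m(\mathring\beta)$, identity (5) survives conditioning on $m(\beta)>0$. By (B),
$$
N\rho\overset d=\mathring\rho. \tag{6}
$$
By (C) and the continuity of the two maps, (6) extends to all $a,b\ge0$.

Finally, apply $\phi\mapsto(N\phi,Q\phi,\phi)$ to both sides of (6). By (4), the left side becomes $(\rho,Q\rho,N\rho)$. The right side becomes $(N\mathring\rho,Q\mathring\rho,\mathring\rho)$. ∎

**Remark (the ordinary Donsker theorem suffices).** On paths starting at $0$, put $\widetilde N\phi=N\phi-\phi_t$. By (4) and Lemma 3, this continuous involution permutes the $2^n$ walks starting at $0$. Donsker's theorem therefore gives $\widetilde NB\overset d=B$ for standard Brownian motion $B$. Up to the symmetry $B\mapsto-B$, this is the invariance theorem of [4].

Let $\beta^x$ be the Brownian bridge from $0$ to $x$. Since $(\widetilde NB)_t=-B_t$, conditioning on $B_t$ gives $\widetilde N\beta^x\overset d=\beta^{-x}$ for almost every $x$. The representation $\beta^x_s=\beta^0_s+xs/t$ extends this to every $x$ by continuity. Taking $x=b-a$ and adding $b$ to both sides gives (5) without using (A).

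## 4. The conditional identities

Theorem 1 is now proved. The same argument, with a general $c$, gives the two conditional identities from which [5] derives it.

**Theorem 4.** *Let $a,b,c\in\mathbb R$, and put $a'=a+c$, $b'=b-c$ and $k=\min(a,b,a',b')$. Let $X$ and $X'$ be Brownian bridges from $a$ to $b$ and from $a'$ to $b'$, each conditioned on $m\le k$. Then*
$$
(X,\;QX,\;T_cX)\overset d=(T_{-c}X',\;QX',\;X').
$$
*If $k>0$, the same holds with three-dimensional Bessel bridges in place of Brownian bridges.*

*Proof.* For even $n$ choose $a_n,b_n,c_n\in2\varepsilon_n\mathbb Z$ converging to $a,b,c$, and define $a_n',b_n',k_n$ accordingly. By Lemmas 2 and 3, $T_{c_n}$ is a bijection
$$
\{\text{walks from }a_n\text{ to }b_n\text{ with }m\le k_n\}\longrightarrow
\{\text{walks from }a_n'\text{ to }b_n'\text{ with }m\le k_n\},
$$
with inverse $T_{-c_n}$.

For the Brownian bridge from $a$ to $b$, the reflection principle gives
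$$
\mathbb P(m\le z)=\exp\bigl(-2(a-z)(b-z)/t\bigr),\qquad z\le\min(a,b),
$$
and likewise for $a',b'$. So under both bridge laws $\{m\le k\}$ has positive probability and $\{m=k\}$ is null. By (A), the uniform laws on the two sets of walks therefore converge to the laws of $X$ and $X'$. The continuity of $(c,\phi)\mapsto T_c\phi$ gives
$$
T_cX\overset d=X' .
$$
Since $m(T_cX)=m(X)$, when $k>0$ we may condition further on $m>0$. By (B), this gives the same identity for Bessel bridges. In either case, apply $\psi\mapsto(T_{-c}\psi,Q\psi,\psi)$ and use Lemma 2. ∎

**Theorem 3.1 of [5]** is the Bessel case with $a,b>0$ and $a'$ between $a$ and $b$, after subtracting $a$ from the first components and $a'$ from the third. In that case $k=\min(a,b)$, so the conditioning of $X$ is void.

**Theorem 1.4 of [5]** concerns the maps
$$
(\mathcal P\phi)_s=2\max_{[0,s]}\phi-\phi_s,\qquad
\mathcal M_y\phi=d-T_d(-\phi)\quad\text{with } d=(y-\phi_t)/2 .
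$$
It states that, for $|x|\ge|y|$, the triple $(\beta^x,\mathcal P\beta^x,\mathcal M_y\beta^x)$ has the law of $(\mathcal M_x\beta^y,\mathcal P\beta^y,\beta^y)$ conditioned on $(\mathcal P\beta^y)_t\ge|x|$.

To obtain it, take $a=-b=x/2$ and $c=(y-x)/2$ in Theorem 4, so that $k=-|x|/2$. We may then take $X=x/2-\beta^x$, and $X'=y/2-\beta^y$ conditioned on $(\mathcal P\beta^y)_t\ge|x|$. Applying $(\phi^1,\phi^2,\phi^3)\mapsto(x/2-\phi^1,\ \phi^2,\ y/2-\phi^3)$ to the identity of Theorem 4 gives the statement.
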